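\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}

\title{Friedmann equation for $f(R)$ branes in an empty bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study mirror-symmetric Friedmann branes in five-dimensional $f(R)$ gravity with no matter in the bulk. We prove that the generalized junction conditions admit non-static solutions for every $f$ with $f'>0$, $f''\neq0$ and for every barotropic fluid on the brane. This disproves the claim that such solutions require dynamical bulk matter. For a heavy scalaron, with Compton length $\ep=(8f''/3)^{1/2}$, we construct solutions which tend to the Randall-Sundrum cosmologies as $\ep\to0$, with no change in the junction conditions. These solutions obey a closed Friedmann equation to every order in $\ep$. Its leading correction is of order $\sqrt{f''}$, and we find it explicitly. If the limiting cosmology ends in a de Sitter phase, then the solutions exist for all future time, the bulk is regular through the event horizon of the brane, and the error bounds are uniform in time.
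\end{abstract}

\maketitle

\section{Introduction}

The cosmology of a Randall-Sundrum brane \cite{RS} is governed by a closed Friedmann equation, valid for any matter on the brane \cite{BDEL,KrausIda}. The situation is much less clear if the bulk Lagrangian is a nonlinear function $f(R)$. The Israel conditions \cite{israel} are then replaced by stronger ones: on a mirror-symmetric brane the trace $K$ of the extrinsic curvature must vanish, and the trace of the energy-momentum tensor fixes the normal derivative of the scalaron $f'(R)$ \cite{PPD,BD08,DSS,senovilla}. Balcerzak and D\c{a}browski \cite{BD10} applied these conditions to cosmology. They took the bulk to be an Einstein space, found only de Sitter and static branes, and claimed that a more general evolution needs dynamical matter in the bulk. They later argued that $K=0$ precludes the Randall-Sundrum limit, and obtained that limit by changing the variational principle \cite{BD11}. Other treatments use the Israel conditions \cite{borzou}, relax the junction conditions \cite{haghani}, or arrive at projected equations with undetermined bulk terms \cite{carames}, as is usual in the presence of a bulk scalar field \cite{dilaton}. Static branes with a non-constant scalaron were found in Ref.~\cite{PPD}. Deruelle, Sasaki and Sendouda \cite{DSS} remarked that, for a small $R^2$ term, the bulk may approach an Einstein space outside a thin region around the brane. Their remark is our starting point.

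Here we keep the original junction conditions and solve the bulk equations together with them. We show that an empty bulk supports non-static branes with arbitrary barotropic matter. For a heavy scalaron we show that the Randall-Sundrum limit does exist, and that the equations on the brane close to all orders in the scalaron Compton length, with rigorous bounds on the error. The main result is the Friedmann equation (\ref{friedmann})-(\ref{Phi1}). To our knowledge, neither the limit nor this equation has been established before. Our tools are the characteristic form of the Einstein equations \cite{null}, boundary layer expansions \cite{VL}, and a red-shift energy estimate in the spirit of Ref.~\cite{DR}. Rigorous expansions in the inverse mass of a heavy field, in flat space without a boundary, were studied in Ref.~\cite{RW}.

Section \ref{model} sets up the field equations and states the existence result for general $f$. Section \ref{layer} constructs the scalaron layer, and Section \ref{cosmo} derives the Friedmann equation. Section \ref{concl} contains the conclusions. The proofs of the existence statements and of the estimates are in the Appendices.

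\section{$f(R)$ gravity on a Friedmann brane}
\label{model}
\setcounter{equation}{0}

In units $\kappa_5^2=1$ the bulk action is $\frac12\int d^5x\sqrt{-g}\,f(R)$. A bulk cosmological constant is included in $f$, and there is no other bulk matter. We assume that $f$ is smooth, with $\phi\equiv f'(R)>0$ and $f''(R)\neq0$ on the interval of $R$ considered. The bulk equations are
\be
\label{bulk}
\phi R_{\mu\nu}-\tfrac12 f g_{\mu\nu}+g_{\mu\nu}\Box\phi-\nabla_\mu\nabla_\nu\phi=0~.
\ee
Let $n^\mu$ be the unit normal pointing from the brane into the bulk, $h_{\mu\nu}$ the induced metric, and $S_{\mu\nu}$ the brane energy-momentum tensor, with trace $S$. With mirror symmetry the junction conditions read \cite{DSS,BD10}
\be
\label{jc}
K=0~,\qquad \phi K_{\mu\nu}=-\tfrac12\left(S_{\mu\nu}-\tfrac14 S h_{\mu\nu}\right)~,\qquad n^\mu\nabla_\mu\phi=\tfrac18 S~.
\ee
They agree with those of Ref.~\cite{BD10} up to the orientation of the normal.

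The brane has proper time $t$, scale factor $a$, Hubble rate $H=d\ln a/dt$ and curvature index $k=0,\pm1$. We describe its matter by an arbitrary smooth function $\rho(a)$, the total energy density \emph{including the tension}. By the conservation law, the pressure and the trace are
\be
p=-\rho-\frac a3\frac{d\rho}{da}~,\qquad \Theta\equiv-S=\rho-3p~.
\ee
If $R$ is constant, then (\ref{jc}) forces $\Theta=0$. This is the obstruction met in Ref.~\cite{BD10}. However, an empty bulk need not have constant $R$, because the trace of (\ref{bulk}) is the wave equation $4\Box\phi=\frac52f-R\phi$.

We pass to the Einstein frame by
\be
\hat g_{\mu\nu}=e^{2\gamma\chi}g_{\mu\nu}~,\qquad \phi=e^{3\gamma\chi}~,\qquad \gamma=\frac1{\sqrt{12}}~,\qquad W(\chi)=\frac{R\phi-f}{2\phi^{5/3}}~.
\ee
Then (\ref{bulk}) is equivalent to $\hat R_{\mu\nu}=\partial_\mu\chi\partial_\nu\chi+\frac23W\hat g_{\mu\nu}$ and $\hat\Box\chi=W'(\chi)$. On one side of the brane we write
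\be
\label{metric}
d\hat s^2=-F(v,s)\,dv^2-2\,dv\,ds+r^2(v,s)\,d\Sigma_k^2~,\qquad s\geq0~,\qquad F(v,0)=1~.
\ee
The brane lies at $s=0$, and $s$ is an affine parameter on the light rays which it emits into the bulk. The rays travelling towards the brane are tangent to $D=\partial_v-\frac12F\partial_s$. Subscripts $v,s,N,\Hc,\chi$ denote derivatives. We put
\be
r=e^{N(v)}q~,\quad q(v,0)=1~,\quad \Hc=N_v~,\quad Y=e^{-N}Dr~,\quad \Pi=D\chi~.
\ee
The physical quantities on the brane are given by the values at $s=0$ of
\be
\label{physical}
\ln a=N-\gamma\chi~,\qquad dt=e^{-\gamma\chi}dv~,\qquad H=e^{\gamma\chi}(\Hc-\gamma\chi_v)~.
\ee
The unit normal of the metric (\ref{metric}) is $\partial_s-\partial_v$, and $\hat K^\mu{}_\nu=e^{-\gamma\chi}(K^\mu{}_\nu+\gamma h^\mu{}_\nu\, n^\lambda\nabla_\lambda\chi)$. Hence (\ref{jc}) is equivalent to
\be
\label{jcE}
\frac{r_s-r_v}{r}=-\sigma~,\quad F_s=-2(\sigma+\sigma_N)~,\quad \chi_s-\chi_v=3\sigma_\chi~,\qquad
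\sigma(N,\chi)\equiv\tfrac16e^{-4\gamma\chi}\rho\big(e^{N-\gamma\chi}\big)~.
\ee

The field equations contain four ordinary differential equations along each cone $v={\rm const}$. We list them with their values at $s=0$, which follow from (\ref{jcE}):
\begin{align}
\label{eq}
q_{ss}&=-\tfrac13q\chi_s^2~, & q&=1~,\quad q_s=\Hc-\sigma~,\\
\label{eY}
(q^2Y)_s&=q\left(\tfrac13Wq^2-ke^{-2N}\right)~, & Y&=\tfrac12(\Hc+\sigma)~,\\
\label{ePi}
2\Pi_s&=-3q^{-1}(q_s\Pi+Y\chi_s)-W'~, & \Pi&=\tfrac12\chi_s-3\sigma_\chi~,\\
\label{eF}
F_{ss}&=\tfrac23W-6q^{-2}(2q_sY+ke^{-2N})+2\chi_s\Pi~, & F&=1~,\quad F_s=-2(\sigma+\sigma_N)~.
\end{align}
Given $N$, $\Hc$ and the profile of $\chi$ on a cone, they determine $q$, $Y$, $\Pi$ and $F$ in turn. The remaining field equation is
\be
\label{ray}
D(Dr)+\tfrac12F_sDr+\tfrac13r\Pi^2=0~.
\ee
Evaluating it at $s=0$, we complete the evolution system:
\begin{align}
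\label{evol}
\chi_v&=\Pi+\tfrac12F\chi_s~,\qquad N_v=\Hc~,\\
\label{eH}
\Hc_v&=-2\Hc^2-ke^{-2N}+\left[2\sigma^2+\sigma\sigma_N+\tfrac13W-\tfrac16\left(\chi_v^2+9\sigma_\chi^2\right)\right]_{s=0}~.
\end{align}
We solve it in a strip $0\leq s\leq s_*(v)$, where $s_*$ is smooth and positive. We require that
\be
\label{outflow}
\frac{ds_*}{dv}+\frac12F(v,s_*)<0~.
\ee
The inner edge is then a spacelike future boundary, so no signal enters through it and no condition is imposed on it. In Appendix \ref{appA} we prove the following.

\medskip
\noindent{\bf Result 1.} {\it Let $f$, $\rho(a)$ and $k$ be arbitrary as above. Choose any $N(0)$, $\Hc(0)$ and any smooth $\chi(0,s)$ with values in the domain of $W$, such that $q>0$ on the initial cone and (\ref{outflow}) holds at $v=0$. Then (\ref{eq})-(\ref{eF}), (\ref{evol}), (\ref{eH}) have a unique smooth solution in the strip for a positive time, and it satisfies (\ref{bulk}) and (\ref{jc}). The solution continues as long as $N$, $\Hc$, $\chi_s$ stay bounded, $\chi$ stays in a compact part of the domain of $W$, and both $q$ and the left-hand side of (\ref{outflow}) stay away from zero.}
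\medskip

The two hypotheses are met by taking $s_*(0)$ small and $ds_*/dv$ sufficiently negative, and by (\ref{physical}) the initial Hubble rate is arbitrary. Thus non-static branes with any barotropic matter exist without bulk matter. However, Result 1 is local in time, and the expansion still depends on a free function in the bulk. We now remove both defects for a heavy scalaron.

\section{The scalaron layer}
\label{layer}
\setcounter{equation}{0}

Consider the theories
\be
\label{family}
f(R)=R-2\Lambda+\ep^{-2}\mathcal F\big(\ep^2(R-R_0)\big)~,\qquad R_0=\tfrac{10}3\Lambda~,\qquad \mathcal F(x)=\tfrac3{16}x^2+O(x^3)~,
\ee
where $\mathcal F$ is any fixed function which is smooth near zero. They have a vacuum $R=R_0$ with $f'=1$ and $f''=3\ep^2/8$, and they tend to Einstein gravity as $\ep\to0$. The choice $\mathcal F=3x^2/16$ gives quadratic gravity. With $\phi=1+\mathcal F'(x)$ the potential is
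\be
W=W_0(\chi)+\ep^{-2}U(\chi)~,\qquad W_0=\tfrac13\Lambda\phi^{-5/3}(5\phi-2)~,\qquad U=\tfrac12\phi^{-5/3}(x\mathcal F'-\mathcal F)~,
\ee
so that $W_0=\Lambda+O(\chi^2)$ and $U=\frac12\chi^2+O(\chi^3)$. The scalaron mass is $1/\ep$ to leading order. From now on, $O(\cdot)$ and $\ls$ involve constants which are independent of $\ep$ and of time.

We first describe the expected limit. Put $\bar\sigma=\rho(e^N)/6$. A Randall-Sundrum (RS) cosmology is a solution of
\be
\label{RS}
N_v=\Hc~,\qquad \Hc_v=\Gc_0(N,\Hc)\equiv-2\Hc^2-ke^{-2N}+2\bar\sigma^2+\bar\sigma\bar\sigma_N+\tfrac13\Lambda~.
\ee
It has the first integral \cite{BDEL}
\be
\label{RSint}
Ce^{-4N}=\mathcal U(N,\Hc)\equiv\Hc^2+ke^{-2N}-\bar\sigma^2-\tfrac16\Lambda~.
\ee
Its bulk is the Schwarzschild-(anti-)de Sitter space with mass parameter $C$ \cite{KrausIda}. The metric functions $\bar q,\bar Y,\bar F$ of $(N,\Hc,s)$ are the solutions of (\ref{eq}), (\ref{eY}), (\ref{eF}) with $\chi=0$. In particular,
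\be
\label{bar}
\bar q=1+(\Hc-\bar\sigma)s~,\qquad \bar F_{ss}=-\tfrac13\Lambda-6\,\mathcal U\,\bar q^{-4}~.
\ee
We fix an RS cosmology of one of two types.

{\it Case I.} It is given on a finite interval $0\leq v\leq T$. It may expand, contract or bounce.

{\it Case II.} It is given for all $v\geq0$, with $N\to\infty$. Moreover, $(a\,d/da)^j(\rho-\lambda)\to0$ as $a\to\infty$ for every $j\geq0$, where $\lambda>0$ and $H_\infty^2\equiv\lambda^2/36+\Lambda/6>0$. An example of such matter is a supercritical tension $\lambda$ together with any finite mixture of fluids with $w>-1$.

In Case II we have $\Hc\to H_\infty>0$. With $\sigma_\infty=\lambda/6$, the bulk functions tend to
\be
q_\infty=1-(\sigma_\infty-H_\infty)s~,\qquad F_\infty=1-2\sigma_\infty s+(\sigma_\infty^2-H_\infty^2)s^2~.
\ee
The first positive zero of $F_\infty$ is $s_h=1/(\sigma_\infty+H_\infty)$, and $F'_\infty(s_h)=-2H_\infty$. We can therefore fix $s_\infty$ slightly larger than $s_h$ so that $F_\infty(s_\infty)<0$ and
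\be
\label{sinf}
q_\infty>0~,\quad F_\infty'<0~,\quad sF_\infty'-F_\infty<0~,\quad \tfrac12F_\infty+H_\infty s>0\qquad\text{on }[0,s_\infty]~.
\ee
We call a strip \emph{admissible} if $\bar q>0$ in it, if (\ref{outflow}) holds with $\bar F$, and if in Case II $s_*=s_\infty$ for large $v$. Appendix \ref{appB} shows that an admissible strip exists, for any $T\leq\infty$, whenever $\Lambda<0$, $\rho>0$ and the brane stays outside a horizon of the RS bulk. This includes the Poincar\'e horizon of the case $k=C=0$.

If $\Theta\neq0$, then $\chi=0$ violates the last condition in (\ref{jcE}). A heavy scalaron satisfies this condition by forming a layer of width $\ep$. Put $y=s/\ep$. Let $\mathcal A$ be the algebra of polynomials in $\Hc$, $ke^{-2N}$ and the derivatives $\partial_N^j\rho(e^N)$, $j\geq0$. It is closed under $\partial_N$ and $\partial_{\Hc}$, and its elements are bounded near the RS trajectory in both cases. Let $\mathcal L$ be the space of finite sums of terms $y^je^{-ly}$, with integers $j\geq0$ and $l\geq1$ and with coefficients in $\mathcal A$. We look for formal series
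\be
\label{series}
\chi=\ep\hat X~,\qquad \hat X=\sum_{j\geq0}\ep^jX_j(N,\Hc,y)~,\qquad \Hc_v=\Gc=\sum_{j\geq0}\ep^j\Gc_j(N,\Hc)~,
\ee
with $X_j\in\mathcal L$ and $\Gc_j\in\mathcal A$, where $\partial_v$ acts as $\Hc\partial_N+\Gc\partial_{\Hc}$. Then $\chi_s=\partial_y\hat X$, $W=\Lambda+\frac12\hat X^2+O(\ep)$, $\ep W'=\hat X+O(\ep)$, and
\be
\Pi=\ep(\Hc\partial_N+\Gc\partial_{\Hc})\hat X-\tfrac12F\partial_y\hat X~.
\ee

The coefficients are found by induction. By (\ref{eq}), (\ref{eY}) and (\ref{eF}), each of $q_s$, $q$, $q^2Y$, $F_s$, $F$ equals its boundary value plus $\ep\int_0^y dy$ of a power series in $\ep$. The boundary values involve the scalaron only through $\ep\hat X$. Hence $X_0,\dots,X_{j-1}$ determine these five series through order $\ep^j$, with coefficients in $\mathcal A[y]+\mathcal L$. By (\ref{eH}) they also determine $\Gc$ through order $\ep^{j-1}$. We multiply (\ref{ePi}) by $\ep$ and use $F=1+O(\ep)$. At order $\ep^j$ this equation and the last condition in (\ref{jcE}) become
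\be
(1-\partial_y^2)X_j=\text{a known element of }\mathcal L~,\qquad \partial_yX_j|_{y=0}=\text{a known element of }\mathcal A~.
\ee
The operator $1-\partial_y^2$ maps $\mathcal L$ onto itself, with kernel $\mathcal Ae^{-y}$. So $X_j$ exists and is unique. Since $3\sigma_\chi(N,0)=-\gamma\Theta/2$, the first term is
\be
\label{X0}
X_0=\tfrac12\gamma\,\Theta(e^N)\,e^{-y}~.
\ee
In (\ref{eH}) the contribution $X_0^2/6$ from $W/3$ cancels $9\sigma_\chi^2/6$ at lowest order. Thus the first term of $\Gc$ is indeed the function $\Gc_0$ of (\ref{RS}).

Now fix an integer $n\geq3$, and put $m=n+3$ and $s_\ep=\ep\ln^2\ep$. We truncate the series at a finite order. Denote the truncated scalaron by $X(N,\Hc,s)$ and the other truncations by $q^{\rm t},Y^{\rm t},F^{\rm t},\Gc^{\rm t}$, and let $\Pi^{\rm t}=\Hc X_N+\Gc^{\rm t}X_{\Hc}-\frac12F^{\rm t}X_s$. On the layer $0\leq s\leq s_\ep$, powers of $y$ cost only logarithms of $\ep$. By Taylor's theorem we can therefore truncate so late that (\ref{eq})-(\ref{eF}), their boundary values and (\ref{eH}) all hold there up to $O(\ep^m)$. For $s\geq s_\ep$, the function $X$ and each of its derivatives are smaller than any power of $\ep$.

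For a solution of the full equations we measure the deviation from the layer by
\be
\psi(v,s)=\chi(v,s)-X\big(N(v),\Hc(v),s\big)~,\qquad d_0=\sup_s\left(|\psi|+|\psi_s|\right)_{v=0}~.
\ee
Here $X$ is evaluated on the actual $N(v)$ and $\Hc(v)$. We also put
\be
\label{zeta}
\zeta(v)=\ep^n+\ep^{-3}d_0\,e^{-cv}~,\qquad c=0\ \text{ (Case I)}~,\quad c=H_\infty/8\ \text{ (Case II)}~.
\ee
In Appendix \ref{appC} we prove the following.

\medskip
\noindent{\bf Result 2.} {\it Fix $\mathcal F$, an RS cosmology of Case I or II with an admissible strip, and $n\geq3$. Let $\ep$ be sufficiently small. Take any smooth initial data with $N(0)$ and $\Hc(0)$ within $\ep$ of their RS values and with $d_0\leq\ep^6$. Then the solution of Result 1 exists and is smooth in the whole strip, which in Case II means for all $v\geq0$. It obeys
\begin{align}
\label{est1}
\ep^{-1}|\psi|+|\psi_s|+|D\psi|&\ls\zeta(v) &&\text{in the strip},\\
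\label{est2}
|q-q^{\rm t}|+|q_s-q_s^{\rm t}|+|Y-Y^{\rm t}|&\ls\zeta(v) &&\text{for }s\leq s_\ep~.
\end{align}
The functions $q,q_s,Y,F,F_s$ differ by $O(\ep)$ from their barred versions at the current $(N,\Hc,s)$. On every bounded interval $(N,\Hc)$ converges to the RS trajectory at the rate $\ep$. In Case II, $\Hc$ is bounded, and $\Hc\geq\frac56H_\infty$ at late times.}
\medskip

By (\ref{outflow}) the strip contains the whole causal past of the brane to the future of the initial cone. In Case II we have $F<0$ near $s=s_\infty$ at late times. Future-directed causal curves obey $ds\geq-\frac12F\,dv$, so no signal from there reaches the brane. The solution is thus regular through the event horizon of the brane.

\section{Friedmann equation and the Randall-Sundrum limit}
\label{cosmo}
\setcounter{equation}{0}

Consider a solution given by Result 2, and define the mass function
\be
M=r^2\left(k+2r_sDr\right)-\tfrac16\Lambda r^4~.
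\ee
Eqs.~(\ref{eq}), (\ref{eY}) and (\ref{ray}) give
\be
\label{dM}
M_s=\tfrac23r^3\left[(W-\Lambda)r_s-\chi_s^2Dr\right]~,\qquad DM=\tfrac23r^3\left[(W-\Lambda)Dr-\Pi^2r_s\right]~.
\ee
At the edge $s=s_\ep$ of the layer, (\ref{est1}) implies $|M_v|\ls e^{4N}\zeta^2\ls e^{4N}\zeta$. In Case II both terms of $e^{4N}\zeta$ grow exponentially at late times. Hence in both cases integration over $v$ gives
\be
e^{-4N}\left|M(v,s_\ep)-C_\ep\right|\ls\zeta(v)~,\qquad C_\ep\equiv M(0,s_\ep)~.
\ee
Integrating the first equation of (\ref{dM}) across the layer, we get
\be
\label{massint}
C_\ep e^{-4N}=\Hc^2+ke^{-2N}-\sigma^2\big|_{s=0}-\tfrac16\Lambda+\tfrac23\int_0^{s_\ep}q^3\left[(W-\Lambda)q_s-\chi_s^2Y\right]ds+O(\zeta)~.
\ee
By (\ref{est1}) and (\ref{est2}) we may replace all fields on the right by their truncated series. The integrand is then a series with coefficients in $\mathcal L$, so the integral may be extended to $y=\infty$ term by term. The right-hand side becomes a polynomial in $\ep$ with coefficients in $\mathcal A$, up to $O(\zeta)$.

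Let us compute the first order. Put $J=X_0|_{y=0}=\gamma\Theta/2$. At leading order $W-\Lambda=\frac12\chi_s^2=\frac12J^2e^{-2y}$, $q_s=\Hc-\bar\sigma$ and $Y=\frac12(\Hc+\bar\sigma)$. The integral term is therefore $-\frac13\ep\bar\sigma J^2$. On the brane $\chi=\ep J$ and $\sigma_\chi=-J/3$, so $\sigma^2=\bar\sigma^2-\frac23\ep\bar\sigma J^2$. Since $J^2=\Theta^2/48$, we obtain
\be
\label{firstE}
C_\ep e^{-4N}=\mathcal U(N,\Hc)+\ep\,\frac{\rho\,\Theta^2}{864}+O(\ep^2)~.
\ee
In particular, $C_\ep=C+O(\ep)$.

It remains to pass to the physical variables. On the brane, $\chi$ and $\chi_v=\chi_s-3\sigma_\chi$ equal their series up to $O(\zeta)$. By (\ref{physical}), the map $(N,\Hc)\mapsto(\ln a,H)$ is then the identity plus a series of order $\ep$ with coefficients in $\mathcal A$. We invert it by Taylor expansion with the same accuracy. At first order,
\be
\label{convert}
N=\ln a+\frac{\ep\Theta}{24}~,\qquad \Hc=H\left[1+\frac{\ep}{24}\left(a\frac{d\Theta}{da}-\Theta\right)\right]~,\qquad \rho(e^N)=\rho-\frac{\ep}{8}(\rho+p)\Theta~.
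\ee
Finally we multiply (\ref{massint}) by $e^{4\gamma\chi}|_{s=0}$, which turns its left-hand side into $C_\ep/a^4$. This proves the main result.

\medskip
\noindent{\bf Result 3.} {\it Every solution of Result 2 satisfies, on its whole time interval,
\be
\label{friedmann}
H^2+\frac k{a^2}=\frac{\rho^2}{36}+\frac\Lambda6+\frac{C_\ep}{a^4}+\sum_{j=1}^{n-1}\ep^j\,\Phi_j+O\!\left(\ep^n+\ep^{-3}d_0e^{-cv}\right)~.
\ee
Here $C_\ep$ is a constant. Each $\Phi_j$ is a polynomial in $H$, $k/a^2$ and the quantities $(a\,d/da)^i\rho$, with coefficients that depend only on $\Lambda$ and $\mathcal F$. The first one is the same for every $\mathcal F$:}
\be
\label{Phi1}
\Phi_1=-\frac{\Theta}{12}\left[H^2+\frac k{a^2}-\frac\Lambda3+\frac{\rho(\rho+p)}{24}\right]-\frac{H^2}{12}\,a\frac{d\Theta}{da}~,\qquad \Theta=\rho-3p~.
\ee
\medskip

Up to the stated error, the bulk enters (\ref{friedmann}) only through the dark radiation constant $C_\ep$. The term with $d_0$ is at most $\ep^3$, and it is absent for the data $\chi=X$. In Case II it decays exponentially in $v=t(1+O(\ep))$, so the closed equation is an attractor up to $O(\ep^n)$. The leading correction is proportional to $\sqrt{f''}$. It dominates the terms of order $f''$, and it cannot be found by expanding the solution in integer powers of the coefficient of $R^2$.

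We can now see why the RS limit is compatible with $K=0$. From (\ref{X0}),
\be
\phi=1+\frac{\ep\Theta}{8}e^{-s/\ep}+O(\ep^2)~,\qquad R=R_0+\frac{\Theta}{3\ep}e^{-s/\ep}+O(1)~.
\ee
The physical metric converges uniformly on bounded time intervals to the RS metric, but its normal derivative does not converge uniformly. Counting both sides of the brane, the peak of $R$ has the weight $\frac23\Theta$. This is exactly the delta function which the Israel conditions place in $R$. So the layer supplies the jump of $K$ which (\ref{jc}) forbids on the brane itself.

Two special cases serve as checks. For pure radiation without tension, $\rho\propto a^{-4}$, the function $\sigma$ does not depend on $\chi$. Then $\chi=0$ is an exact solution and there are no corrections, in agreement with (\ref{Phi1}). Next, let $\Lambda=-6/\ell^2$, $\rho=\lambda+\rho_m$ and $p=-\lambda+p_m$. (In Case I the estimates are locally uniform in $\lambda$, so the tension may be adjusted with $\ep$.) To first order in $\ep$ the constant term in (\ref{friedmann}) vanishes for
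\be
\lambda=\frac6\ell\left(1+\frac{2\ep}\ell\right)~.
\ee
Keeping the terms linear in $\rho_m$, $p_m$, $H^2$ and $k/a^2$, we then find
\be
H^2+\frac k{a^2}=\left(1-\frac{2\ep}{\ell}\right)\left(\frac{\rho_m}{3\ell}+\frac{C_\ep}{a^4}\right)~.
\ee
The pressure $p_m$ cancels, as it should if four-dimensional general relativity holds at low energy. The effective Newton constant is $8\pi G=(1-2\ep/\ell)/\ell$.

\section{Conclusions}
\label{concl}

We have shown that the scarcity of solutions found in Ref.~\cite{BD10} comes from the assumption of constant bulk curvature. Without it, an empty bulk supports non-static branes with any barotropic matter, for any non-degenerate $f$. For a heavy scalaron the same junction conditions lead to the Randall-Sundrum cosmology, so the change of the variational principle made in Ref.~\cite{BD11} is not needed for this purpose. The brane obeys the closed equation (\ref{friedmann}) to all orders in the Compton length. For universes which end in a de Sitter phase this holds for all future time, and thus covers a history of radiation, dust and vacuum domination.

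Our results have limits. They assume Friedmann and mirror symmetry. Results 2 and 3 concern an open set of such data, in which the scalaron is initially close to its layer profile. We do not claim that the series converges. The constants are not uniform as $H_\infty\to0$, so the critically tuned brane is covered on finite time intervals only. Finally, as noted in Ref.~\cite{DSS}, the thin-brane conditions (\ref{jc}) describe a physical wall only if it is thinner than $\ep$.

\appendix

\section{Derivation of Result 1}
\label{appA}
\setcounter{equation}{0}

We regard $Y$ and $\Pi$ as defined by (\ref{eY}) and (\ref{ePi}). As unknowns we take $N$, $\Hc$, $\chi_0=\chi(v,0)$ and $\xi=\chi_s$, so that $\chi=\chi_0+\int_0^s\xi\,ds$. Because
\be
\label{comm}
\partial_sD=D\partial_s-\tfrac12F_s\partial_s~,
\ee
the first equation of (\ref{evol}) is equivalent to
\be
\label{transport}
\xi_v-\tfrac12F\xi_s=\tfrac12F_s\xi+\Pi_s~,\qquad \frac{d\chi_0}{dv}=\xi(v,0)-3\sigma_\chi~.
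\ee
Work on a set where the quantities listed in Result 1 are controlled. Eqs.~(\ref{eq})-(\ref{eF}) are successive linear equations. They show that $F$, $F_s$ and $\Pi_s$ are bounded and Lipschitz in the supremum norm as functions of $(N,\Hc,\chi_0,\xi)$. Differentiating them in $s$ shows that the $C^j$ norms of $F_s$ and $\Pi_s$ are bounded by a constant times $1+\|\xi\|_{C^j}$.

The characteristics $ds/dv=-F/2$ leave the strip through both edges, by $F(v,0)=1$ and (\ref{outflow}). Hence every point lies on a characteristic which starts at $v=0$, and there are no boundary or corner conditions for $\xi$. We iterate (\ref{transport}) and the equations for $N$ and $\Hc$, taking $F$ and the right-hand sides from the previous iterate. For a short time the iterates are bounded in $C^1$. Their differences then contract in $C^0$, and the same estimate gives uniqueness. The higher $s$-derivatives obey linear Gronwall inequalities whose coefficients depend only on lower norms. They are therefore bounded on the same interval, and the equations give smoothness in $v$. This also proves the continuation criterion.

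It remains to verify the relation $Dr=e^NY$ and Eq.~(\ref{ray}). Put $\mathcal Y=e^NY$ and $I=Dr-\mathcal Y$. Using (\ref{comm}) and (\ref{eq})-(\ref{eF}), we find
\begin{align}
(Dr)_{ss}&=D(r_{ss})-F_sr_{ss}-\tfrac12F_{ss}r_s=\left(\mathcal Y-\tfrac13Dr\right)\chi_s^2+Z~,\qquad \mathcal Y_{ss}=\tfrac23\mathcal Y\chi_s^2+Z~,\\
Z&\equiv\tfrac13(rW_s-Wr_s)+3r^{-2}r_s(k+2r_s\mathcal Y)~.
\end{align}
Thus $I_{ss}=-\frac13\chi_s^2I$. At $s=0$ we have $I=0$, while $e^{-N}I_s$ equals the difference of the two sides of (\ref{eH}). Hence $I\equiv0$.

Now (\ref{ePi}) is the scalar field equation, and (\ref{eq}), (\ref{eY}), (\ref{eF}) are all the Einstein equations except the $(D,D)$ component. Let $I_1$ be the left-hand side of (\ref{ray}). The residual of the Einstein equations is $-3I_1r^{-1}\,\partial_s\otimes\partial_s$, and the Bianchi identity gives $(r^2I_1)_s=0$. At $s=0$, $2e^{-N}I_1$ is again the difference of the two sides of (\ref{eH}). Hence $I_1\equiv0$. The boundary values in (\ref{eq})-(\ref{eF}) are the junction conditions (\ref{jcE}).

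\section{Construction of an admissible strip}
\label{appB}
\setcounter{equation}{0}

Let $\Lambda=-6/\ell^2$ and $\rho>0$. In the RS bulk,
\be
-2r_sDr=V(r)\equiv k+\frac{r^2}{\ell^2}-\frac{C}{r^2}~.
\ee
Suppose that $V$ has a largest zero $r_h\geq0$, and that $e^N>r_h$ along the trajectory. By (\ref{RSint}), $\bar\sigma^2-\Hc^2=e^{-2N}V(e^N)>0$, so $\bar\sigma>\Hc$. Along a light ray $ds/dv=-\bar F/2$ we have
\be
\frac{dr}{dv}=\frac{V(r)}{2e^N(\bar\sigma-\Hc)}~,
\ee
for which $r=r_h$ is a fixed point.

Follow such a ray backwards from a point with $s>0$ and $r>r_h$. In Case I we start near the brane at $v=T$. In Case II we start at $s=s_\infty$, at a time so late that $\bar q>0$ on $[0,s_\infty]$ and $\bar F(s_\infty)<0$ from then on. The ray keeps $r>r_h$. It keeps $s>0$ because $\bar F=1$ on the brane, and $s$ stays bounded because $\bar q>0$. So it reaches $v=0$.

By continuous dependence, the solution of $ds_*/dv=-\bar F/2-\delta'$ with small $\delta'>0$ also reaches $v=0$ with $s_*>0$ and $\bar q>0$. It satisfies (\ref{outflow}). In Case II we continue it by $s_*=s_\infty$ and round off the corner, which preserves the strict inequality.

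\section{Derivation of Result 2}
\label{appC}
\setcounter{equation}{0}

We write $\|\cdot\|$ for the $L^2$ norm on $[0,s_*(v)]$, and an argument $(0)$ means $s=0$. The width of the strip is bounded above and below. Since $X_0$ does not depend on $\Hc$, we have
\be
\label{Xb}
\ep^{-1}(|X|+|X_N|)+|X_s|+|X_{Ns}|+\ep|X_{ss}|+\ep^{-2}|X_{\Hc}|+\ep^{-1}|X_{\Hc s}|\ls e^{-y/2}~.
\ee

\subsection{Choice of constants}

We shall use two positive weights $A(s)=e^{-\eta s}$ and $B(s)$, with $B(0)=\frac12$. We put $\theta=B-\frac12AF$, which vanishes at $s=0$. In Case I we take $\eta=1$, $B=\frac12$ and $T_1=T$.

In Case II we take $B=\frac12AF_\infty+H_\infty s$ on $[0,s_\infty]$ and extend it as a smooth positive function. For $\eta=0$ and $F=F_\infty$ we have $\theta_s=H_\infty$ and $BF_s-B'F=H_\infty(sF'_\infty-F_\infty)$. By (\ref{sinf}) we can fix a small $\eta>0$ such that $B>0$ and
\be
\label{late}
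\theta_s<2H_\infty A~,\qquad BF_s-B'F<0~,\qquad F_s<0~,\qquad F(s_\infty)<0
\ee
on $[0,s_\infty]$, for every $F$ in a fixed $C^1$ neighbourhood of $F_\infty$. Next consider the box $\mathcal B=\{N\geq N_1,\ |\Hc-H_\infty|\leq\delta\}$. We choose $\delta<H_\infty/6$ small and then $N_1$ large. By (\ref{bar}), $\bar q$ is then bounded below and $\bar F$ lies well inside this neighbourhood, throughout $\mathcal B$. Also $\Gc_0=-2(\Hc^2-H_\infty^2)+o(1)$ as $N\to\infty$, so the flow (\ref{RS}) points strictly into $\mathcal B$, uniformly along its boundary. Finally we choose $T_1$ so that for $v\geq T_1$ the RS trajectory lies in the interior of $\mathcal B$ and $s_*=s_\infty$.

\subsection{Coarse bounds}

We use a continuity argument. Suppose that on some initial time interval
\be
\label{boot}
|\psi|+|\psi_s|\leq\ep^3~.
\ee
This holds strictly at $v=0$. As long as $(N,\Hc)$ is near the RS trajectory or in $\mathcal B$, (\ref{Xb}) gives
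\be
\ep^{-1}|\chi|+|\chi_s|+|W|+\int|W'|\,ds\ls1~,\qquad \int\left(|\chi_s|+|W-\Lambda|\right)ds\ls\ep~.
\ee
Integrating (\ref{eq})-(\ref{eF}) in turn, we find that $\Pi=O(1)$, and that $q,q_s,Y,F,F_s$ are within $O(\ep)$ of their barred versions. Moreover $\chi_v(0)=\chi_s(0)-3\sigma_\chi=O(\ep)$, and the cancellation noted below (\ref{X0}) gives $\Hc_v=\Gc_0+O(\ep)$.

By Gronwall's inequality, $(N,\Hc)$ stays within $O(\ep)$ of the RS trajectory on bounded intervals, in particular on $[0,T_1]$. In Case II it cannot leave $\mathcal B$ after $T_1$. Thus (\ref{boot}) alone guarantees the continuation criterion of Result 1, and it gives (\ref{late}) for $v\geq T_1$. It remains to improve (\ref{boot}).

\subsection{The equation for the deviation}

Put
\be
u=q^{3/2}\psi~,\qquad \alpha=\left(D+\tfrac32\Hc\right)u~,\qquad \beta=u_s~,\qquad \omega^2=\ep^{-2}U''(X)=\ep^{-2}(1+O(\ep))~.
\ee
Subtracting from (\ref{ePi}) its value on $X$, and using (\ref{comm}), we get
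\be
\label{dev}
2\alpha_s+\omega^2u=G~,\qquad \left(D+\tfrac32\Hc\right)\beta=\alpha_s+\tfrac12F_s\beta~,
\ee
where
\begin{align}
q^{-3/2}G&=-\mathcal R-\left[W'(X+\psi)-W'(X)-\omega^2\psi\right]+2\psi\,r^{-3/2}\partial_sD\,r^{3/2}~,\\
\mathcal R&=2\partial_sDX+3q^{-1}(q_sDX+YX_s)+W'(X)~.
\end{align}
The square bracket is $O(|\psi|+\ep^{-2}\psi^2)=O(|\psi|)$. The coefficient of $\psi$ in the last term is bounded, by (\ref{eY}). Hence $|G|\ls|\mathcal R|+|u|$.

Define
\be
E=\int_0^{s_*}\left(\tfrac12A\omega^2u^2+B\beta^2\right)ds~,\qquad \Nc^2=E+\|\alpha\|^2~.
\ee
Then, using $\sup u^2\ls\|u\|^2+\|u\|\,\|\beta\|$,
\be
\label{sob}
\|\psi\|\ls\ep E^{1/2}~,\qquad \sup|\psi|\ls\ep^{1/2}E^{1/2}~,\qquad \|\psi_s\|\ls E^{1/2}~,\qquad \|D\psi\|\ls\Nc~.
\ee

{\it Terms on the brane.} Let $\Delta=\Hc_v-\Gc^{\rm t}$. We subtract from (\ref{eH}) its truncated version, write $\chi_v=\chi_s-3\sigma_\chi$, and use $|W'|\ls\ep^{-1}$ and $|\chi_v(0)|\ls\ep$. This gives
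\be
\label{Delta0}
|\Delta|\ls\ep^{-1}|u(0)|+\ep|\beta(0)|+\ep^m~.
\ee
At $s=0$ put $z=\alpha+\frac12\beta=u_v+\frac32\Hc u$ and $g=\frac12\beta-\alpha=\psi_s-\psi_v-\frac32\sigma\psi$. By (\ref{jcE}),
\[
\psi_s-\psi_v=3\sigma_\chi(N,X+\psi)-3\sigma_\chi(N,X)+\Delta\,X_{\Hc}+O(\ep^m)~.
\]
Therefore
\be
\label{g}
g=b(N)\,u(0)+g_1~,\qquad b=\left(3\sigma_{\chi\chi}-\tfrac32\sigma\right)_{\chi=0}~,\qquad |g_1|\ls\ep|u(0)|+\ep^2|\Delta|+\ep^m~.
\ee
Since $\beta=2\alpha+2g$ at $s=0$, (\ref{Delta0}) and (\ref{g}) yield
\be
\label{ab}
|\beta(0)-2\alpha(0)|\ls|u(0)|+\ep^3|\alpha(0)|+\ep^m~,\qquad |\Delta|\ls\ep^{-1/2}E^{1/2}+\ep|\alpha(0)|+\ep^m~.
\ee

{\it The metric in the layer.} Let $d$ be the supremum over $0\leq s\leq s_\ep$ of
\[
|q-q^{\rm t}|+|q_s-q^{\rm t}_s|+|Y-Y^{\rm t}|+|F_s-F^{\rm t}_s|~.
\]
Both $F$ and $F^{\rm t}$ equal $1$ on the brane, so $|F-F^{\rm t}|\leq sd$. We subtract the truncated versions of (\ref{eq}), (\ref{eY}), (\ref{eF}) from the exact ones and integrate. The coefficients are bounded and $s_\ep\to0$, so
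\be
d\ls|\psi(0)|+\ep^m+\int_0^{s_\ep}\left(|\chi_s^2-X_s^2|+|W(\chi)-W(X)|+|\chi_s\Pi-X_s\Pi^{\rm t}|\right)ds~.
\ee
Here $|W(\chi)-W(X)|\ls\ep^{-2}(|X|+|\psi|)|\psi|$, and $\Pi-\Pi^{\rm t}=D\psi+(DX-\Pi^{\rm t})$ with
\be
\label{DX}
DX-\Pi^{\rm t}=\Delta\,X_{\Hc}-\tfrac12(F-F^{\rm t})X_s~.
\ee
In the layer, the $L^2$ norms of $\chi_s$, $X_s$, $\Pi^{\rm t}$ and $\ep^{-1}(|X|+|\psi|)$ are $O(\ep^{1/2})$. By the Cauchy-Schwarz inequality and (\ref{sob}), the integral is $\ls\ep^{1/2}\Nc+\ep^3|\Delta|+\ep^2d$. Hence
\be
\label{d}
d\ls\ep^{1/2}\Nc+\ep^3|\Delta|+\ep^m~.
\ee

{\it The source.} Outside the layer $\mathcal R=O(\ep^m)$. Inside it we subtract from $\mathcal R$ the truncated version of (\ref{ePi}), and use (\ref{DX}) and (\ref{Xb}). The term $(F-F^{\rm t})X_{ss}$ is bounded by $d\,ye^{-y/2}$ up to a constant. We find $|\mathcal R|\ls(\ep|\Delta|+d)e^{-y/3}+\ep^m$. With (\ref{ab}) and (\ref{d}) this gives
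\be
\label{Gpt}
|G|\ls|u|+\left(\ep^{1/2}\Nc+\ep^2|\alpha(0)|\right)e^{-y/3}+\ep^m~,\qquad \|G\|\ls\ep\Nc+\ep^{5/2}|\alpha(0)|+\ep^m~.
\ee
On the other hand, (\ref{dev}) implies
\[
\alpha(0)^2\ls\|\alpha\|^2+\|\alpha\|\,\|\alpha_s\|\ls\ep^{-1}\Nc^2+\ep\|G\|^2~.
\]
For small $\ep$ we can therefore eliminate $\alpha(0)$, and we arrive at
\be
\label{final}
\begin{split}
|\alpha(0)|+|z|+|\Delta|&\ls\ep^{-1/2}\Nc+\ep^m~,\qquad |g_1|\ls\ep^{3/2}\Nc+\ep^m~,\\
d+\sup|G|&\ls\ep^{1/2}\Nc+\ep^m~,\qquad \|G\|\ls\ep\Nc+\ep^m~.
\end{split}
\ee

\subsection{The energy estimate}

We multiply the first equation of (\ref{dev}) by $A\alpha$ and the second by $2B\beta$, and eliminate $\alpha_s$ from the second. With $P=\frac12\omega^2u^2$, the sum is
\be
\label{identity}
\begin{split}
(\partial_v+3\Hc)(AP+B\beta^2)&+\partial_s\left(A\alpha^2-\tfrac12BF\beta^2+\theta P\right)\\
&=-\eta A\alpha^2+\theta_sP+\tfrac12(BF_s-B'F)\beta^2+\tfrac12u^2(A\partial_v+\theta\partial_s)\omega^2+(A\alpha+B\beta)G~.
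\end{split}
\ee
We integrate this over $[0,s_*]$. The inner edge contributes to $dE/dv$ the amount
\[
\left(\frac{ds_*}{dv}+\frac F2\right)(AP+B\beta^2)-A\alpha^2-BP\leq0~.
\]
The brane contributes
\[
\alpha^2-\tfrac14\beta^2=-zg=-\left(\frac d{dv}+3\Hc\right)\left(\tfrac12bu^2\right)+\tfrac12\Hc b_Nu^2-zg_1~.
\]
We therefore use the energy $\tilde E=E+\frac12bu(0)^2$, which equals $E(1+O(\ep))$ by (\ref{sob}).

Since $|\theta|\ls s$, (\ref{Xb}) gives $|(A\partial_v+\theta\partial_s)X|\ls\ep$. So the term with the derivative of $\omega^2$ is $O(\ep E)$. The same bound holds for $\Hc b_Nu(0)^2$. By (\ref{final}), the terms with $G$ and $zg_1$ are $O(\ep\Nc^2+\ep^{2m-2})$. For small $\ep$, the part $\ep\|\alpha\|^2$ of these errors is absorbed by $-\eta\int A\alpha^2ds$.

The two remaining terms on the right of (\ref{identity}) contribute $O(E)$ at all times. For $v\geq T_1$ they contribute at most $2H_\infty E$ by (\ref{late}), while $3\Hc\geq\frac52H_\infty$. Thus, with a constant $c_1$,
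\be
\frac{d\tilde E}{dv}\leq c_1\tilde E+O(\ep^{2m-2})\quad(v\leq T_1)~,\qquad
\frac{d\tilde E}{dv}\leq-\frac{H_\infty}4\tilde E+O(\ep^{2m-2})\quad(v\geq T_1)~.
\ee
Initially $E\ls\ep^{-2}d_0^2$. Recalling (\ref{zeta}) and $m=n+3$, we conclude that
\be
\label{Ebound}
E^{1/2}\ls\ep^{-1}\left(d_0e^{-cv}+\ep^m\right)=\ep^2\zeta(v)~.
\ee

\subsection{The pointwise estimate}

Let $L(v)=\sup_s|\beta|$. We integrate the first equation of (\ref{dev}) from the brane and use (\ref{ab}) and (\ref{final}). This gives $\sup|\alpha|\ls L+\ep^{-1}E^{1/2}+\ep\Nc+\ep^m$. Since $\Nc\ls E^{1/2}+\sup|\alpha|$, it follows that
\be
\label{Nbound}
\Nc+\sup|\alpha|\ls L+\ep^{-1}E^{1/2}+\ep^m~.
\ee
The second equation of (\ref{dev}) can be written as
\be
D\beta=\tfrac12(F_s-3\Hc)\beta+\tfrac12(G-\omega^2u)~,\qquad |G-\omega^2u|\ls\ep^{1/2}L+\ep^{1/2}\zeta~,
\ee
where we used (\ref{sob}), (\ref{final}), (\ref{Ebound}) and (\ref{Nbound}). The coefficient of $\beta$ is bounded, and for $v\geq T_1$ it is less than $-H_\infty$ by (\ref{late}). Every characteristic starts at $v=0$. Putting $c'=8c$, we get in both cases
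\be
L(v)\ls d_0e^{-c'v}+\ep^{1/2}\int_0^ve^{-c'(v-v')}\left[L(v')+\zeta(v')\right]dv'~.
\ee
For small $\ep$, Gronwall's inequality gives $L\ls\ep^{1/2}\zeta$.

Together with (\ref{sob}), (\ref{final}), (\ref{Ebound}) and (\ref{Nbound}), this proves (\ref{est1}) and (\ref{est2}), with the smaller right-hand side $\ep^{1/2}\zeta$. Since $n\geq3$ and $d_0\leq\ep^6$, we have $\zeta\leq2\ep^3$. Hence $|\psi|+|\psi_s|\ls\ep^{7/2}$, which is strictly better than (\ref{boot}) for small $\ep$. By Result 1 the solution extends to the whole strip with these bounds, which completes the proof.

\end{document}
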